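\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title[Null-homotopies and exotic diffeomorphisms]{Null-homotopies of Bauer--Furuta maps and exotic diffeomorphisms with odd $b_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Torelli group of a $4$-manifold consists of the smooth mapping classes that are topologically trivial. Baraglia proved that it surjects onto $\Z_2^\infty$ for two families of reducible $4$-manifolds with odd $b_+$, using invariants valued in framed cobordism and pin-cobordism. We give a short proof of this theorem. A Bauer--Furuta map that represents zero in the first stable stem has exactly two null-homotopies up to homotopy, and we record whether a diffeomorphism exchanges them. This requires no framing, orientation or pin structure. The one computation we need reduces to the fact that the boundary of a M\"obius band is connected.
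\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed, oriented, simply-connected smooth $4$-manifold, and write $M(X)$ for the group of its orientation preserving diffeomorphisms modulo smooth isotopy. The classes that are trivial up to continuous isotopy form the {\em Torelli group} $T(X)$. A diffeomorphism representing a non-trivial element of $T(X)$ is called {\em exotic}.

Exotic diffeomorphisms were discovered by Ruberman \cite{rub}, and Baraglia--Konno \cite{bk1} gave a version of his construction that covers spin manifolds. Both arguments count points in a $1$-parameter moduli space, which forces $b_+(X)$ to be even. Examples with odd $b_+$ include a Dehn twist on $K3\#K3\#(S^2\times S^2)$, detected by Lin \cite{lin} following Kronheimer--Mrowka \cite{km}, and the irreducible examples of \cite{bk3}. More recently Baraglia obtained the following result, where $\Z_2^\infty$ is the direct sum of countably infinitely many copies of $\Z_2$. Our purpose is to give a simpler proof of it.

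\begin{theorem}[{\cite[Theorem 1.1]{bar}}]\label{thm:main}
Let $n\ge 1$ and suppose that either
\begin{itemize}
\item[(1)] $X=n(S^2\times S^2)\#(n+1)K3$, or
\item[(2)] $X=(4n+3)\CP\#k\CPb$ with $k\ge 20n+19$.
\end{itemize}
Then $\Z_2^\infty$ is a quotient of $T(X)$. In particular $T(X)$ is not finitely generated.
\end{theorem}

The proof in \cite{bar} uses the framed cobordism class of a families moduli space. The diffeomorphisms to be detected are products of two factors, each of which reverses the orientation of $H^+(X)$, so the framed invariant is not defined on the factors. To evaluate it, Baraglia builds a second invariant in pin-cobordism. Each of the two must be shown to be independent of a choice of tangential structure, and each has its own gluing formulas.

We replace both by the monodromy of a double cover. Suppose that the Bauer--Furuta map of $(X,\fs)$ represents $0\in\pi_1^s$. Since $\pi_2^s\cong\Z_2$, there are two homotopy classes of paths from this map to the constant map. In a family they form a double cover of the base, and we obtain a $\Z_2$-valued homomorphism on {\em all} mapping classes preserving $\fs$. Nothing has to be trivialised, because every linear change of coordinates fixes the constant map. When $X=Y\#(S^2\times S^2)$, each of the two rays of the line $H^+(S^2\times S^2)$ gives a null-homotopy, and their difference is the Bauer--Furuta invariant of $Y$. If that invariant is non-zero, a diffeomorphism of the $S^2\times S^2$ summand that exchanges the rays is therefore detected.

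Besides the two cobordism-valued invariants, this argument dispenses with the positive scalar curvature lemma, the finiteness result for families and the passage through manifolds with even $b_+$ used in \cite{bar}. We use no result of that paper. We do rely on the same general background: Bauer--Furuta maps and their connected sum formula, the theorems of Wall and Quinn, and standard facts about elliptic surfaces. These are stated where they are needed.

Several ideas are borrowed. The diffeomorphisms come from the construction of \cite{rub,bk1}. The choice of elliptic surfaces, the use of a $K3$ summand to produce $\eta^2$, and the plan of evaluating a Bauer--Furuta invariant on the two factors separately are from \cite{bar}. Our Proposition \ref{prop:gluing} is the counterpart of \cite[Proposition 2.16]{bar}. Taking the difference of two null-homotopies is a classical device of obstruction theory. Bauer--Furuta invariants of mapping tori go back to Szymik \cite{szy}; see \cite{km,kon} for versions that use preferred framings. The further theorems of \cite{bar}, on connected sums and on the full group $M(X)$, are not treated here.

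\subsection{Structure of the paper}

Section \ref{sec:inv} constructs the invariant and computes it for a reflection of an $S^2\times S^2$ summand. Section \ref{sec:exotic} deduces a general criterion for $T(X)$ to surject onto $\Z_2^\infty$ and checks it for the manifolds of Theorem \ref{thm:main}.

\section{A mod $2$ Bauer--Furuta invariant}\label{sec:inv}

All $4$-manifolds below are closed, oriented, smooth and simply-connected, and diffeomorphisms between them preserve orientation. We identify a spin$^c$-structure $\fs$ on $X$ with its characteristic vector $c(\fs)\in H^2(X;\Z)$, and put
\[
d(\fs)=\frac{c(\fs)^2-\sigma(X)}{4}-b_+(X)-1.
\]
This integer is even when $b_+(X)$ is odd, and $d(\fs\#\ft)=d(\fs)+d(\ft)+1$. The stable stems $\pi^s_1$ and $\pi^s_2$ have order two, with generators the Hopf class $\eta$ and its square. We identify $\pi^s_2$ with $\Z_2$.

\subsection{Families Bauer--Furuta maps}

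Let $B$ be a compact connected manifold, possibly with boundary. For a vector bundle $W\to B$, let $S^W$ be its fibrewise one-point compactification. By a {\em sphere map} over $B$ we mean a continuous map $F\colon S^W\to S^{W'}$ that covers the identity of $B$ and preserves the points at infinity. Its {\em index} is $\operatorname{rk}W-\operatorname{rk}W'$, using real ranks. {\em Stable equivalence} of sphere maps is the relation generated by homotopy through sphere maps, isomorphisms of $W$ and $W'$, and fibrewise smash product with the identity of $S^U$ for a vector bundle $U$.

A {\em spin$^c$ family} is a smooth bundle $E\to B$ of $4$-manifolds with a spin$^c$-structure on the vertical tangent bundle. We use three facts about the finite-dimensional approximation of its monopole map.

\begin{itemize}
\item[(A)] (\cite{bf,szy,bk2}.) A spin$^c$ family with fibre $(X,\fs)$ has a {\em Bauer--Furuta map}
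\[
F_E\colon S^{V\oplus U}\to S^{V'\oplus U\oplus H^+}.
\]
This is a sphere map of index $d(\fs)+1$, whose stable equivalence class depends only on the spin$^c$ family and is compatible with pullback. Here $V,V'$ are complex bundles whose complex ranks differ by $(c(\fs)^2-\sigma(X))/8$, $U$ is a real bundle, and $H^+$ is the bundle of self-dual harmonic $2$-forms. The map is equivariant for the scalar action of the circle group $\mathbb{T}$ on $V,V'$, and can be chosen to restrict on $S^U$ to the inclusion. When $B$ is a point, forgetting the action gives the Bauer--Furuta invariant $BF_{X,\fs}\in\pi^s_{d(\fs)+1}$, up to a sign that will not matter.

\item[(B)] (\cite[Theorem 1.1]{bau} over a point, \cite[Theorem 1.1]{tom} in general.) Let $E_1,E_2\to B$ be spin$^c$ families with sections. Suppose the normal bundles of the sections are identified by an orientation reversing isomorphism that matches the spin$^c$-structures. Then the Bauer--Furuta map of the fibrewise connected sum is stably equivalent to the fibrewise smash product $F_{E_1}\wedge F_{E_2}$.

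\item[(C)] (\cite[\S\S1, 4]{bau}.) If $b_+(X)\equiv 3\pmod 4$ and $d(\fs)=0$, then $BF_{X,\fs}=SW(X,\fs)\,\eta$, where $SW$ is the Seiberg--Witten invariant.
\end{itemize}

\subsection{The double cover of null-homotopies}

Let $F\colon S^W\to S^{W'}$ be a sphere map of index $1$ whose restrictions $F_b$ to the fibres represent $0\in\pi^s_1$. We always stabilise so that $r=\operatorname{rk}W'\ge 4$. Let $\mathcal{C}_b$ be the space of null-homotopic based maps $S^{W_b}\to S^{W'_b}$, with the constant map as base point. By the Freudenthal theorem, $F_b\in\mathcal{C}_b$ and
\begin{equation}\label{eq:pi1}
\pi_1(\mathcal{C}_b)\cong\pi_{r+2}(S^r)\cong\pi^s_2=\Z_2 .
\end{equation}
Thus the space $\widetilde{\mathcal{C}}_b$ of paths in $\mathcal{C}_b$ ending at the base point, modulo homotopy rel endpoints, is a double cover of $\mathcal{C}_b$. The spaces $\mathcal{C}_b$ form a fibre bundle $\mathcal{C}\to B$ whose transition functions preserve base points, so the $\widetilde{\mathcal{C}}_b$ form a double cover of $\mathcal{C}$. Pulling it back along the section $b\mapsto F_b$ gives a double cover
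\[
\mathcal{N}(F)\to B,
\]
whose fibre over $b$ consists of the two classes of null-homotopies of $F_b$. Denote its monodromy by $w(F)\colon\pi_1(B)\to\Z_2$. For $B=S^1$ we regard $w(F)$ as an element of $\Z_2$.

\begin{lemma}\label{lem:stable}
The monodromy $w(F)$ is compatible with pullback and depends only on the stable equivalence class of $F$.
\end{lemma}
\begin{proof}
The construction of $\mathcal{N}(F)$ commutes with pullbacks and with isomorphisms of $W$ and $W'$. A homotopy of $F$ gives a double cover of $B\times[0,1]$, whose two ends are isomorphic. Smashing null-homotopies with the identity of $S^U$ gives a map of covers $\mathcal{N}(F)\to\mathcal{N}(F\wedge\id)$. It is bijective on fibres because suspension is an isomorphism on the group (\ref{eq:pi1}).
\end{proof}

\begin{lemma}\label{lem:mobius}
Let $L\to S^1$ be the M\"obius line bundle and $\iota\colon S^0\to S^L$ the sphere map induced by the inclusion $0\subset L$. Let $g\colon S^{r+2}\to S^r$, $r\ge4$, be a based map, viewed as a constant family over $S^1$. Then $g\wedge\iota$ has index $1$, is null-homotopic on each fibre, and
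\[
w(g\wedge\iota)=[g]\in\pi^s_2=\Z_2.
\]
\end{lemma}
\begin{proof}
The index is $(r+2)-(r+1)=1$. A unit vector $v\in L_b$ determines the null-homotopy
\[
h_v(x,t)=g(x)\wedge tv,\qquad t\in[0,\infty],
\]
of $(g\wedge\iota)_b$. So $v\mapsto[h_v]$ is a map of double covers from the unit sphere bundle $S(L)$ to $\mathcal{N}(g\wedge\iota)$. The reverse of $h_{-v}$ followed by $h_v$ is the loop given by the same formula with $t\in[-\infty,\infty]$. As a map $S^{r+2}\wedge S^1\to S^r\wedge S^{L_b}$ this is the suspension of $g$. Hence $[h_v]\neq[h_{-v}]$ exactly when $[g]\ne0$.

If $[g]\neq0$, it follows that $\mathcal{N}(g\wedge\iota)\cong S(L)$, which is connected. If $[g]=0$, then $v\mapsto[h_v]$ descends to a section of $\mathcal{N}(g\wedge\iota)$, so this cover is trivial.
\end{proof}

\subsection{An invariant of diffeomorphisms}

Let $M(X,\fs)\subseteq M(X)$ be the stabiliser of $\fs$, and let $f$ represent an element of it. A lift of $f$ to the spin$^c$-structure makes the mapping torus $E(f)\to S^1$ a spin$^c$ family with fibre $(X,\fs)$. This extension of $\fs$ is unique up to isomorphism: since $H^1(X;\Z)=0$, the Wang sequence shows that $H^2(E(f);\Z)\to H^2(X;\Z)$ is injective.

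\begin{definition}
Suppose that $d(\fs)=0$ and $BF_{X,\fs}=0$. For $f$ preserving $\fs$, set
\[
\theta_{X,\fs}(f)=w(F_{E(f)})\in\Z_2.
\]
\end{definition}

\begin{proposition}\label{prop:hom}
This defines a homomorphism $\theta_{X,\fs}\colon M(X,\fs)\to\Z_2$. For any diffeomorphism $\psi\colon X'\to X$ we have $\theta_{X',\psi^*\fs}(\psi^{-1}f\psi)=\theta_{X,\fs}(f)$.
\end{proposition}
\begin{proof}
Isotopic or conjugate diffeomorphisms have isomorphic mapping tori, so by (A) and Lemma \ref{lem:stable} only additivity needs proof. Let $f_1,f_2$ preserve $\fs$, and let $P$ be a pair of pants, with $\pi_1(P)$ free on $\gamma_1,\gamma_2$. Letting $\gamma_i$ act on $(X,\fs)$ by a lift of $f_i$ defines a spin$^c$ family $E\to P$. Its pullbacks along $\gamma_1$, $\gamma_2$ and $\gamma_1\gamma_2$ are $E(f_1)$, $E(f_2)$ and $E(f_1f_2)$. The claim follows because $w(F_E)$ is a homomorphism on $\pi_1(P)$.
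\end{proof}

\subsection{A gluing formula}

Take the product of two reflections of $S^2$ and isotope it to a diffeomorphism $\rho$ of $S^2\times S^2$ that is the identity on a ball. It acts as $-1$ on $H^2(S^2\times S^2;\Z)$. Hence it preserves the spin$^c$-structure $\fs_0$ with $c(\fs_0)=0$, and the bundle $H^+$ of $E(\rho)$ is the M\"obius bundle $L$.

\begin{lemma}\label{lem:s2s2}
The Bauer--Furuta map of $(E(\rho),\fs_0)$ is stably equivalent to $\iota\colon S^0\to S^L$.
\end{lemma}
\begin{proof}
The complex bundles $V,V'$ in (A) have equal rank and the base is a circle, so we may identify them. Put $W=V\oplus U$ and let $q$ be its real rank. The Bauer--Furuta map and the inclusion $\id\wedge\iota$ are two $\mathbb{T}$-equivariant sphere maps $S^W\to S^{W\oplus L}$ that agree on $S^U$.

The total space $S^W$ has dimension $q+1$, and $\mathbb{T}$ acts freely away from $S^U$. So $S^W$ is obtained from $S^U$ by attaching free cells $\mathbb{T}\times D^p$ with $p\le q$. Starting from the constant homotopy on $S^U$, we build an equivariant fibrewise homotopy between the two maps one cell at a time. Each step asks us to extend a section of an $S^{q+1}$-bundle over $D^p\times[0,1]$ from the boundary. This is possible because $\pi_p(S^{q+1})=0$.
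\end{proof}

\begin{proposition}\label{prop:gluing}
Let $X=Y\#(S^2\times S^2)$ and let $\fs$ be a spin$^c$-structure on $Y$ with $d(\fs)=1$. Then $\theta_{X,\fs\#\fs_0}$ is defined, and
\[
\theta_{X,\fs\#\fs_0}(\id_Y\#\rho)=BF_{Y,\fs}\in\pi^s_2=\Z_2 .
\]
\end{proposition}
\begin{proof}
Since $d(\fs_0)=-2$, we have $d(\fs\#\fs_0)=0$. The mapping torus of $\id_Y\#\rho$ is the fibrewise connected sum of $Y\times S^1$ and $E(\rho)$ along constant sections. The spin$^c$-structures match along these sections because $H^2(S^1;\Z)=0$. By (B) and Lemma \ref{lem:s2s2}, the Bauer--Furuta map of the mapping torus is stably equivalent to $g\wedge\iota$, where $g$ represents $BF_{Y,\fs}$. Lemma \ref{lem:mobius} now gives both $BF_{X,\fs\#\fs_0}=0$ and the formula.
\end{proof}

\section{Exotic diffeomorphisms}\label{sec:exotic}

We need two classical results. By Wall \cite[Theorem 2]{wall}, if $Y$ has indefinite intersection form, then every isometry of the form of $Y\#(S^2\times S^2)$ is induced by a diffeomorphism. By Quinn \cite{qui} (see also \cite{gghkp}), $T(X)$ is the kernel of the action of $M(X)$ on $H^2(X;\Z)$.

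For a $4$-manifold $Y$, define
\[
\mathcal{B}(Y)=\{\fs \mid d(\fs)=1,\ BF_{Y,\fs}\neq0\}\subset H^2(Y;\Z).
\]

\begin{proposition}\label{prop:criterion}
Let $Y_0,Y_1,\dots$ be $4$-manifolds with isomorphic indefinite intersection forms, such that every $Y_j\#(S^2\times S^2)$ is diffeomorphic to $X$. If the sets $\mathcal{B}(Y_j)$ are finite and their cardinalities are unbounded, then $T(X)$ surjects onto $\Z_2^\infty$.
\end{proposition}
\begin{proof}
Write $X=Y_0\#(S^2\times S^2)$, so that $H^2(X;\Z)=\Lambda\oplus H$ with $\Lambda=H^2(Y_0;\Z)$ and $H=H^2(S^2\times S^2;\Z)$. Choose isometries $\alpha_j\colon H^2(Y_j;\Z)\to\Lambda$. By Wall's theorem, the diffeomorphisms $\psi_j\colon X\to Y_j\#(S^2\times S^2)$ can be chosen with $\psi_j^*=\alpha_j\oplus\id_H$. Then each
\[
f_j=\psi_j^{-1}\circ(\id_{Y_j}\#\rho)\circ\psi_j
\]
acts on $\Lambda\oplus H$ as $1\oplus(-1)$. By Quinn's theorem, $t_j=f_jf_0^{-1}$ lies in $T(X)$.

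Let $\mathcal{S}\subset\Lambda$ be the set of spin$^c$-structures on $Y_0$ with $d=1$, and let $G\subseteq M(X)$ be the subgroup fixing $\Lambda$ pointwise. It contains $T(X)$ and all the $f_j$. By Propositions \ref{prop:hom} and \ref{prop:gluing} there is a homomorphism
\[
\Theta\colon G\to\prod_{\fs\in\mathcal{S}}\Z_2,\qquad \Theta(f)=\bigl(\theta_{X,\fs\#\fs_0}(f)\bigr)_{\fs\in\mathcal{S}},
\]
and $\Theta(f_j)$ is the indicator function of $\alpha_j(\mathcal{B}(Y_j))$. By hypothesis, infinitely many of these functions are distinct. The same is then true of $\Theta(t_j)=\Theta(f_j)-\Theta(f_0)$. So $\Theta(T(X))$ is an infinite vector space over $\Z_2$. Choosing a basis and projecting onto the span of a countably infinite subset of it gives the required surjection.
\end{proof}

Let $E(2n)_m$ be the result of one logarithmic transformation of multiplicity $m\ge1$ on the elliptic surface $E(2n)$. It is simply-connected, has $b_+=4n-1$ and $b_-=20n-1$, and is spin exactly when $m$ is odd \cite[\S3.3]{gs}. The dissolution theorems of Mandelbaum, Moishezon and Gompf \cite{man,moi,gom} give
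\begin{equation}\label{eq:dissolve}
E(2n)_m\#(S^2\times S^2)\cong
\begin{cases}
n(S^2\times S^2)\#nK3 & m\text{ odd},\\
4n\CP\#20n\CPb & m\text{ even},
\end{cases}
\end{equation}
and also
\begin{equation}\label{eq:k3}
K3\#\CP\cong4\CP\#19\CPb .
\end{equation}
By \cite{fs} and the blowup formula (see \cite[\S\S2.4, 3.3]{gs}), the Seiberg--Witten invariants of $E(2n)_m\#l\CPb$ are given up to signs by
\begin{equation}\label{eq:sw}
\sum_{\fs}SW(\fs)\,e^{c(\fs)}=(x^m-x^{-m})^{2n-2}\,\Bigl(\sum_{i=0}^{m-1}x^{m-1-2i}\Bigr)\prod_{i=1}^{l}(y_i+y_i^{-1}).
\end{equation}
Here $x=e^u$, where $u$ is the primitive class with $mu$ dual to a regular fibre, and the $y_i$ are the exponentials of the exceptional classes. Every spin$^c$-structure appearing in (\ref{eq:sw}) has $d=0$. For $K3=E(2)_1$ the right hand side is $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1), put $l=0$ and let $m$ range over the positive odd integers. In case (2), put $l=k-20n-19$ and let $m$ range over the positive even integers. We apply Proposition \ref{prop:criterion} to the manifolds
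\[
Y_m=A_m\#K3,\qquad\text{where } A_m=E(2n)_m\#l\CPb .
\]
By (\ref{eq:dissolve}) and (\ref{eq:k3}), $Y_m\#(S^2\times S^2)\cong X$. The intersection forms of the $Y_m$ are indefinite and have the same rank, signature and parity, so they are isomorphic.

It remains to count $\mathcal{B}(Y_m)$. Let $\fs\#\ft$ be a spin$^c$-structure on $A_m\#K3$ with $d(\fs\#\ft)=1$. By (B),
\[
BF_{Y_m,\fs\#\ft}=BF_{A_m,\fs}\cdot BF_{K3,\ft}.
\]
The integers $d(\fs)$ and $d(\ft)$ are even and have sum zero. Unless both vanish, one of the factors lies in a negative stable stem and the product is zero. If both vanish, then by (C) the product is $SW(A_m,\fs)\,SW(K3,\ft)\,\eta^2$. Hence $|\mathcal{B}(Y_m)|$ is the number of odd coefficients in (\ref{eq:sw}), which is finite.

Distinct exponents in the first factor of (\ref{eq:sw}) differ by at least $2m$, while those in the second differ by at most $2m-2$. So no terms combine when the factors are multiplied together. The first factor has leading coefficient $1$, and therefore $|\mathcal{B}(Y_m)|\ge m$. Proposition \ref{prop:criterion} completes the proof.
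\end{proof}

\end{document}
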